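# Curvature bounds and non-uniqueness of the heat flow on a locally finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a weighted Riemannian manifold $(M,g,\mu)$, complete or not, has arbitrarily fine discretizations by locally finite graphs whose Bakry–Émery curvature falls short of the Ricci curvature by at most a prescribed function $\eta>0$, provided that $\eta g$ is complete. It follows that even positive curvature does not imply uniqueness of bounded solutions of the heat equation on a graph. This answers a question of Hua and Münch.

## 1 Introduction and preliminaries

The subject of this paper is the relation between lower curvature bounds and the heat flow on a locally finite graph with unbounded Laplacian. A complete Riemannian manifold with Ricci curvature bounded below is stochastically complete, that is, bounded solutions of the heat equation are determined by their initial values, cf. [17, 4]. Weber [15] proved a discrete version for the physical Laplacian, with a bound on the Laplacian of the distance function in place of curvature. Independent related results are due to Wojciechowski [16].

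Genuine notions of curvature were brought to this problem later. A lower bound on Ollivier curvature implies stochastic completeness on every locally finite weighted graph, as shown by Münch and Wojciechowski [14]. For Bakry–Émery curvature, Hua and Lin [8] proved this under two further assumptions: the graph is complete in a suitable sense and the vertex measure is bounded below. Related gradient estimates were obtained in [11]. Hua and Münch [9, Section 1] asked whether the additional assumptions are needed, and whether, as on manifolds, the curvature may even decay like $-R^2$ in the distance $R$. For weighted paths with counting measure they proved that the bound $-CR^2$ alone suffices.

In Section 2 we prove a general method for passing from open manifolds to graphs without losing more than a prescribed amount of curvature, cf. Theorem 2.2. It applies to every complete manifold with an arbitrarily small loss, without any assumption of bounded geometry. It also applies to many incomplete manifolds. The difficulty lies at infinity, where the mesh has to shrink at an arbitrary rate, because a change of mesh costs curvature. We superpose jumps of many lengths and show that the cost depends only on how fast their proportions vary, and not on how far apart the lengths are.

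In Section 3 we turn to the heat equation. Stochastic completeness and incompleteness both pass from the manifold to the graph. In Theorem 3.2 we obtain a graph of uniformly positive curvature on which stochastic completeness, essential self-adjointness and the Liouville property all fail. Theorem 3.3 gives an explicit stochastically incomplete graph of valence four which satisfies $CD(0,N)$ with finite $N$. Thus the assumptions in [8] cannot both be dropped. A final example shows that the bound $-CR^2$ does not suffice even for the counting measure.

For the spectral approximation of closed manifolds by graphs we refer to [3], and for the convergence of Ollivier curvature at mesoscopic scales to [6, 1]. These works do not give Bakry–Émery bounds for the graphs.

In what follows, a graph $G=(V,b,m)$ is connected and locally finite, with symmetric edge weights $b\ge0$ and vertex measure $m>0$. We write $q(x,y)=b(x,y)/m(x)$, $D(x)=\sum_yq(x,y)$ and
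$$Lf(x)=\sum_y q(x,y)\big(f(y)-f(x)\big).$$
For $b\in\{0,1\}$ and $m=1$, the operator $-L$ is the physical Laplacian. Following [2, 13], let
$$2\Gamma(f,h)=L(fh)-fLh-hLf,\qquad \Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),$$
where $\Gamma(f)=\Gamma(f,f)$. We say that $G$ has *curvature at least $k$* if $\Gamma_2(f)(x)\ge k(x)\Gamma(f)(x)$ for all $f$ and $x$. The condition $CD(K,N)$ means $\Gamma_2(f)\ge K\Gamma(f)+(Lf)^2/N$. If $f(x)=0$, the definitions give the standard formula
$$4\Gamma_2(f)(x)=\sum_{y,z}q(x,y)q(y,z)\big(f(z)-2f(y)\big)^2-\sum_yq(x,y)\big(D(x)+D(y)\big)f(y)^2+2\big(Lf(x)\big)^2.\tag{1}$$
We use the same definitions for jump operators with an integral kernel, acting on bounded Borel functions. Then (1) holds with integrals in place of sums.

By [10, Theorem 1], stochastic incompleteness of $G$ is equivalent to each of the following, for any fixed $c>0$:

- Bounded solutions of $\partial_tu=Lu$ are not unique.
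- There is a bounded $u\ne0$ with $Lu=cu$.
- There is a bounded $u\ge0$, $u\neq0$, with $Lu\ge cu$.

## 2 Discretization of open manifolds

Let $(M,g)$ be a connected $n$-dimensional Riemannian manifold without boundary, and let $\mu=e^{-U}\mathrm{vol}$ with $U$ smooth. We put $\Delta_\mu f=\operatorname{div}\nabla f-\langle\nabla U,\nabla f\rangle$ and denote by $\varrho(x)$ the smallest eigenvalue of $\mathrm{Ric}+\mathrm{Hess}\,U$ at $x$.

**Definition 2.1.** Let $\varepsilon:M\to(0,\infty)$ be continuous. A graph $G=(V,b,m)$ with $V\subset M$ is an *$\varepsilon$-discretization* if

- there is a locally finite Borel partition $(M_x)_{x\in V}$ of $M$ with $x\in M_x\subset B(x,\varepsilon(x))$ and $m(x)=\mu(M_x)$,
- the neighbours of $x$ lie in $B(x,\varepsilon(x))$,
- $|Lf(x)-\Delta_\mu f(x)|\le\varepsilon(x)\|f\|_{C^3(B(x,\varepsilon(x)))}$ for all $f\in C^\infty(M)$ and $x\in V$.

**Theorem 2.2.** *Let $\eta:M\to(0,\infty)$ be continuous and assume that the metric $\eta g$ is complete. Then for every $\varepsilon$ there is an $\varepsilon$-discretization of $M$ with curvature at least $\varrho-\eta$.*

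For complete $M$, any positive constant $\eta$ is admissible. To prove the theorem, we first construct a jump operator on $M$ with curvature at least $\varrho-\eta/2$ and then replace its kernel by a step function.

### 2.1 Choice of scales

We fix $\lambda=19/20$, $\tau=\lambda^{1/8}$ and $r_i=\lambda^i$ for $i\in\mathbb N$. The function $a_i^2$ in the next lemma will be the proportion of the diffusion carried by jumps of length about $r_i$.

**Lemma 2.3.** *Let $\delta>0$. For every continuous $h:M\to[2,\infty)$ there are smooth functions $s\ge h$, $S\ge s+3$ and $0\le a_i\le\alpha_i$ on $M$ such that:*

(a) *$\sum_ia_i^2=1$. Moreover, $a_i=0$ unless $s<i<S$, and $a_i=\alpha_i$ where $s+1\le i\le S-1$.*

(b) *$\tau\le\alpha_{i+1}/\alpha_i\le\tau^{-1}$ and $\alpha_i^4\ge c\,r_i^{1/2}$, with an absolute constant $c>0$.*

(c) *$F:=\sum_i|\nabla a_i|^2\le\delta\eta$ and $|\nabla\lambda^s|\le10^{-3}$.*

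(d) *For compact $\Omega\subset M$, the sum $\sum_i\|a_i\|_{C^5(\Omega)}$ is bounded independently of $h$.*

*Proof.* Since $\eta g$ is complete, smoothing and rescaling a distance function gives a smooth proper function $\xi\ge0$ with $|\nabla\xi|^2\le\delta'\eta$, where $\delta'$ is a small multiple of $\delta$. Choose $0\le\theta\in C_c^\infty((-1,1))$ with $\sum_{l\in\mathbb Z}\theta(t-l)=1$. The functions $\theta_l=\theta(\xi-l)$ have compact support.

Let $\zeta=\sum_lc_l\theta_l$, with $c_l>0$ so small that $\zeta\le1/2$ and $|\nabla^k\zeta|\le1$ for $k\le5$. Define $s$ by $\tau^s=\zeta^{20}$. Then $|\nabla\lambda^s|\le10^{-3}$. After decreasing the $c_l$ we also have $s\ge h$ and $\tau^{s/2}\le\delta'\eta$. Next, choose integers $n_l$ with $n_l\ge2s+2$ on $\operatorname{supp}\theta_l$. Finally, construct $S$ in the same way as $s$, with $S\ge2n_l+1$ on $\operatorname{supp}\theta_l$.

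Let $\chi:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. Put
$$u_i=\tau^i+\sum_l\theta_l\tau^{|i-n_l|},\qquad\chi_i=\chi(i-s)\chi(S-i),\qquad\sigma^2=\sum_i\chi_i^2u_i^2,$$
and $\alpha_i=u_i/\sigma$, $a_i=\chi_i\alpha_i$. As $\chi_{n_l}=1$ on $\operatorname{supp}\theta_l$, we have $1/2\le\sigma\le C$. This gives (a) and (b).

Where $\chi_i$ is not locally constant, its derivatives of order at most five are bounded by $C\tau^{-i/4}$. At such points $i\ge s$, and $|i-n_l|\ge i/2$ for all $l$ which contribute to $u_i$. Hence
$$F\le\sigma^{-2}\sum_i|\nabla(\chi_iu_i)|^2\le C\big(|\nabla\xi|^2+\tau^{s/2}\big)\le C\delta'\eta,$$
which proves (c). In the same way,
$$\|\chi_iu_i\|_{C^5(\Omega)}\le C_\Omega\Big(\tau^{i/4}+\sum_{l:\ \operatorname{supp}\theta_l\cap\Omega\ne\emptyset}\tau^{|i-n_l|}\Big).$$
Since the $\theta_l$ do not depend on $h$, (d) follows. ∎

### 2.2 A jump operator

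Fix a radial, radially non-increasing function $\kappa$ on $\mathbb R^n$ which is positive exactly on the open unit ball and constant on $\{|v|\le3/4\}$. We require that $\kappa^{1/4}$ is smooth and that $\int v\otimes v\,\kappa(v)\,dv=2\,\mathrm{Id}$. The derivatives of $\kappa$ of order at most two are then bounded by $C\sqrt\kappa$. We also write $\kappa$ for the radial profile, and define
$$J_i(x,y)=r_i^{-n-2}a_i(x)a_i(y)\,\kappa\Big(\frac{d(x,y)}{r_i}\Big)e^{(U(x)+U(y))/2},\qquad J=\sum_iJ_i,$$
$$\mathcal Lf(x)=\int_M\big(f(y)-f(x)\big)J(x,y)\,d\mu(y).$$
Let $\mathcal L_i$ be the operator with kernel $J_i$.

**Proposition 2.4.** *If $\delta$ is small enough, depending only on $n$, and $h$ is large enough, then $\mathcal L$ has curvature at least $\varrho-\eta/2$.*

The proof is completed in Section 2.4. Until then we fix $x\in M$ and use normal coordinates with $x=0$. The functions $s,S,a_i,\alpha_i,F$ are evaluated at $0$ unless an argument is given. Put $r_*=\lambda^{s-1}$. By Lemma 2.3(a) and (c), only indices $i>s-1$ occur on $B(0,10r_*)$, and we consider only these.

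The letters $c,C$ denote positive constants depending only on $n$ and $\kappa$. The letter $\Lambda$ denotes constants which may depend on $x$, but are locally bounded in $x$ and independent of $h$. By enlarging $h$, we may therefore assume that $\Lambda r_*^{1/2}$ is as small as we wish, at all points simultaneously. Let $\nu_i$ be the $C^5$ norm of $a_i$ on a coordinate ball chosen independently of $h$. Then $\sum_i\nu_i\le\Lambda$.

In coordinates,
$$\mathcal L_if(y)=r_i^{-2}\int\big(f(y+r_iv)-f(y)\big)\Psi_i(y,v,r_i)\,dv,$$
$$\Psi_i(y,v,t)=a_i(y)a_i(y+tv)\,e^{(U(y)-U(y+tv))/2}\,\kappa\Big(\frac{d(y,y+tv)}t\Big)\sqrt{\det g(y+tv)}.\tag{2}$$
The function $d(y,y+tv)^2/t^2$ is smooth up to $t=0$, where it equals $g_y(v,v)$. It differs from $|v|^2$ by $O(|y|^2+t^2)$. Consequently $\Psi_i$ is supported in $\{|v|\le1.1\}$, has $C^4$ norm at most $\Lambda\nu_i$, and satisfies
$$\Psi_i(y,-v,0)=\Psi_i(y,v,0),\qquad\Psi_i(0,v,0)=a_i^2\kappa(v),\qquad\nabla_y\Psi_i(0,v,0)=\kappa(v)\nabla a_i^2.\tag{3}$$

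For smooth $f$, Taylor expansion in $t$ shows that $\mathcal L_if$ equals $a_i^2\Delta_\mu f+\langle\nabla a_i^2,\nabla f\rangle$ up to an error of order $\nu_ir_i$. Here the term of order $r_i^{-1}$ vanishes by evenness, and the next term is computed in normal coordinates at the point in question. Since $\sum a_i^2=1$, we get
$$|\mathcal Lf(x)-\Delta_\mu f(x)|\le\Lambda r_*\|f\|_{C^3(B(x,r_*))}.\tag{4}$$

Now let $\ell(y)=p\cdot y$. On $B(0,r_*)$ the same expansion gives
$$\|\mathcal L\ell-\Delta_\mu\ell\|_{C^1}\le\Lambda r_*|p|,\qquad\big\|\Gamma(\ell)-|\nabla\ell|^2\big\|_{C^2}\le\Lambda r_*|p|^2.$$
It also gives $|\mathcal Lf(0)|\le\Lambda\|f\|_{C^2}$ and $|\Gamma(\ell,f)(0)|\le\Lambda|p|\|f\|_{C^1}$. Bochner's formula for $\Delta_\mu$ therefore yields
$$\Gamma_2(\ell)(0)\ge(\varrho-\Lambda r_*)|p|^2,\qquad\big|\Gamma(\ell)(0)-|p|^2\big|\le\Lambda r_*|p|^2.\tag{5}$$
The curvature bound has to hold for rough functions as well. We will compare them with linear ones.

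### 2.3 Second differences

Let $f$ be a bounded Borel function with $f(0)=0$, and put
$$H(u,v)=f(u+v)-f(u)-f(v).$$

**Lemma 2.5.** *There is an affine function $A$ such that, for all $0<r\le1$,*
$$\int\kappa\,(f-A)^2\le Cr^{-2}\int\kappa(u)\int_{|v|<1/2}H(u,rv)^2\,dv\,du.$$

*Proof.* Let $B$ be a ball about $0$ of radius $t\in[3/4,1]$. We first show that
$$\inf_{A\text{ affine}}\int_B(f-A)^2\le C\inf_\Phi\iint_{B\times B}\big(f(u')-f(u)-\Phi(u'-u)\big)^2du\,du'.\tag{6}$$
By scaling we may take $t=1$. With $B_v=B\cap(B-v)$, the infimum on the right equals
$$2|B|\int_Bf^2-2\Big(\int_Bf\Big)^2-\int_{|v|<2}(Tf)^2,\qquad Tf(v)=|B_v|^{-1/2}\int_{B_v}\big(f(u+v)-f(u)\big)du.$$
The operator $T$ is Hilbert–Schmidt. So this non-negative form is a compact perturbation of $2|B|\int_Bf^2$, and it has a spectral gap above its null space. On the null space $f(u+v)-f(u)=\Phi(v)$ almost everywhere. Differentiating in $u$ and $v$ in the sense of distributions shows that $f$ is affine. This proves (6).

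Let $l=\lceil4/r\rceil$ and $v=(u'-u)/l$. Then $|v|<r/2$ and
$$f(u')-f(u)-lf(v)=\sum_{k=0}^{l-1}H(u+kv,v).$$
The points $u+kv$ lie in $B$, and the map $(u,u')\mapsto(u+kv,v)$ has Jacobian $l^{-n}$. By Cauchy–Schwarz, the right side of (6) is at most $Cr^{-2}\int_B\int_{|v|<1/2}H(u,rv)^2$.

All norms on the space of affine functions are equivalent. Hence we may use, for every $t$, the best approximation $A$ on the ball of radius $3/4$. Integration in $t$ against $-\kappa'(t)\,dt$ finishes the proof. ∎

For $i\le j$ we define $w_{ij}=\min_{|y|\le5r_i}a_j(y)^2$ and
$$E_{ij}=(r_ir_j)^{-2}\int\kappa(u)\int_{|v|<1/2}H(r_iu,r_jv)^2\,dv\,du,\qquad\mathcal E=\sum_{i\le j}w_{ii}w_{ij}E_{ij}.$$
Given a linear function $\ell$, write $\varphi=f-\ell$. For $s-1<i<S$ put
$$\beta_i^2=r_i^{-4}\int\kappa(u)\varphi(r_iu)^2du,\qquad B_i^2=r_i^{-4}\int_{|u|<1.2}\varphi(r_iu)^2du,$$
and put $\beta_i=B_i=0$ for $i\ge S$. Finally, let $\omega_i=a_i^2\sum_{j\ge i}a_j^2$.

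**Lemma 2.6.** *There is a linear function $\ell$ such that $\sum_i\big(\omega_i\beta_i^2+\alpha_i^4B_i^2\big)\le C\mathcal E$.*

*Proof.* Let $I=\{i_0,\dots,i_1\}$ be the set of integers in $[s+1,S-1]$. Put $e_i^2=\inf_{j\ge i}E_{ij}$ and $\omega_i'=w_{ii}\sum_{j\ge i}w_{ij}$. Then $\sum\omega_i'e_i^2\le\mathcal E$. We have $\sum_{j\ge i}|a_j^2-w_{ij}|\le\Lambda r_i$, so Lemma 2.3(b) gives
$$0\le\omega_i-\omega_i'\le\Lambda r_i\le\alpha_i^4/2.\tag{7}$$
For $i\in I$ we have $\omega_i\ge\alpha_i^4$, and likewise $w_{ii}\ge\alpha_i^2/2$. Therefore
$$\sum_{i\in I}\big(\omega_ie_i^2+\alpha_i^4E_{ii}\big)\le C\mathcal E.\tag{8}$$

Write $\|\psi\|_i^2=\int\kappa(u)\psi(r_iu)^2du$. Lemma 2.5 provides affine functions $A_i$ with $\|f-A_i\|_i\le Cr_i^2e_i$. It follows that
$$\|A_k-A_{k+1}\|_k\le Cr_k^2(e_k+e_{k+1}).$$
The second difference of $f-A_i$ is $H+A_i(0)$. Integrating its square over $|u|,|v|<r_i/4$ gives $|A_i(0)|\le Cr_i^2E_{ii}^{1/2}$.

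We choose $\ell=A_{i_1}-A_{i_1}(0)$. For affine $A$ and $i\le k$ we have $\|A\|_i\le(r_i/r_k)\|A\|_k$. By telescoping,
$$\beta_i\le C\sum_{k=i}^{i_1}\lambda^{k-i}e_k+C\lambda^{i_1-i}E_{i_1i_1}^{1/2}\qquad(i\in I).$$
Lemma 2.3(a) and (b) imply $\omega_{i_1}\le C\alpha_{i_1}^4$, and $\omega_i\le C\lambda^{-(k-i)/2}\omega_k$ whenever $i\le k$ and $k\in I$. Young's convolution inequality and (8) now give $\sum_{i\in I}\omega_i\beta_i^2\le C\mathcal E$.

For $|z|<1.4r_i$, average the identity $\varphi(z)=\varphi(z-v)+\varphi(v)+H(z-v,v)$ over $|v-z/3|<r_i/100$. There $|v|<r_i/2$ and $|z-v|<0.95r_i$, so
$$r_i^{-4}\int_{|u|<1.4}\varphi(r_iu)^2du\le C(\beta_i^2+E_{ii}).$$
The indices in $(s-1,S)$ outside $I$ are among $i_0-2$, $i_0-1$, $i_1+1$. Since $1.2\lambda^{-2}<1.4$, we conclude that $\sum_i\alpha_i^4B_i^2\le C\mathcal E$.

It remains to bound $\omega_i\beta_i^2$ for $i=i_1+1$ and $i=i_0-1$, as $\omega_{i_0-2}=0$. In the first case $\omega_i\le\alpha_i^4$ and $\beta_i\le CB_i$. In the second case $\beta_i\le C(e_i+\beta_{i_0})$ and $\omega_i'\le C\omega_{i_0}$. Then (7) gives $\omega_i\beta_i^2\le\omega_i'\beta_i^2+C\alpha_i^4B_i^2\le C\mathcal E$. ∎

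From now on, $\ell(y)=p\cdot y$ is the function from this lemma.

### 2.4 Interaction of two scales

Consider two jump operators $L,L'$ on $\mathbb R^n$, with densities $q(y,v)$ and $q'(y,v)$ for a jump from $y$ to $y+v$. For $f(0)=0$ let
$$Y(f)=\big[2L\Gamma'(f)+2L'\Gamma(f)-4\Gamma(f,L'f)-4\Gamma'(f,Lf)\big](0).$$
This form is bilinear in the two kernels. We write $Y(\cdot,\cdot)$ for its polarization in $f$, and $Y_{ij}$ for the form belonging to $\mathcal L_i,\mathcal L_j$. The operator $\mathcal L$ satisfies
$$4\Gamma_2(f)(0)=\sum_{i<j}Y_{ij}(f)+\tfrac12\sum_iY_{ii}(f).\tag{9}$$

We need two expressions for $Y$. Put
$$\Pi=q(0,u)q'(u,v),\qquad\Pi'=q'(0,v)q(v,u),\qquad\Pi_0=q(0,u)q'(0,v).$$
Inserting $f(u+v)=H+f(u)+f(v)$ into the definition gives
$$Y(f)=\iint(\Pi+\Pi')H^2+2\iint(\Pi-\Pi')H\,\big(f(v)-f(u)\big)+X(f),\tag{10}$$
where
$$X(f)=\iint(\Pi-\Pi_0)\big(f(v)^2-2f(u)f(v)\big)+\iint(\Pi'-\Pi_0)\big(f(u)^2-2f(u)f(v)\big).$$
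If both kernels are independent of $y$, only the first integral in (10) remains. This is the familiar sum of squares for translation invariant operators, cf. [12].

For the second expression, write $L=K-D$, with $Kf(y)=\int f(y+v)q(y,v)\,dv$ and $D=K1$. The identities $2\Gamma(f)=Kf^2-2fKf+Df^2$ and $2fL'f=L'f^2-2\Gamma'(f)$ give
$$Y(f)=4K\Gamma'(f)(0)+Z(f),\tag{11}$$
where
$$Z(f)=\big[(L'K-KL')f^2+L'\big((3D-D(0))f^2\big)-8\Gamma'(f,Kf)\big](0).$$

**Lemma 2.7.** *Let $i\le j$, $r=r_j/r_i$ and $F_{ij}=a_i^2|\nabla a_j|^2+a_j^2|\nabla a_i|^2$. Then*
$$\begin{aligned}Y_{ij}(f)\ge{}&Y_{ij}(\ell)+c\,w_{ii}w_{ij}E_{ij}-CF_{ij}|p|^2-Ca_ia_jF_{ij}^{1/2}|p|\,(\beta_i+rB_i+rB_j)\\&-\Lambda\nu_jr_i\big(|p|^2+B_i^2+r^2B_j^2\big).\end{aligned}$$

*Proof.* If $i\ge S$, then $a_i=a_j=0$ and $Y_{ij}=0$, so there is nothing to prove. Let $i<S$ and $R=r_i$. We rescale the coordinates by $R$ and replace $f$ by $R^{-2}f(R\,\cdot)$. This leaves the value of $Y_{ij}$ unchanged. The two operators become
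$$Lf(y)=\int\big(f(y+v)-f(y)\big)k(y,v)\,dv,\qquad L'f(y)=r^{-2}\int\big(f(y+rv)-f(y)\big)k'(y,v)\,dv,$$
with $k(y,v)=\Psi_i(Ry,v,R)$ and $k'(y,v)=\Psi_j(Ry,v,Rr)$. Now $\ell(y)=p\cdot y/R$, and
$$\int\kappa\varphi^2=\beta_i^2,\qquad\int_{|y|<1.2}\varphi^2=B_i^2,\qquad r^{-2}\int_{|v|<1.2}\varphi(rv)^2dv=r^2B_j^2\quad(\text{if }j<S).$$
The last integral will only arise from terms containing the factor $k'(0,v)$. These terms vanish if $j\ge S$, for $k'$ and for all the pieces of $k'$ used below.

Let $\|k\|$ be the $C^2$ norm on $\{|y|\le3\}\times\mathbb R^n$, and put
$$\|k'\|_r=\|k'\|+r^{-1}\|k'(y,v)-k'(y,-v)\|_{C^1}.$$
We split $k'=k_0'+k_1'+k_2'$, where $k_0'=k'(0,v)$ and $k_1'=R\kappa(v)\,y\cdot\nabla a_j^2$. Taylor's theorem and (3) give
$$\|k'\|_r\le\Lambda\nu_j,\qquad\|k_0'-a_j^2\kappa\|_r+\|k_1'\|_r\le\Lambda\nu_jR,\qquad\|k_2'\|_r\le\Lambda\nu_jR^2.\tag{12}$$
The splitting $k=k_0+k_1+k_2$ is defined in the same way and obeys the corresponding bounds. Put
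$$G=a_i^2|\nabla a_j^2|+a_j^2|\nabla a_i^2|\le Ca_ia_jF_{ij}^{1/2}.$$

*Case 1: $r>1/20$.* We use (10). By (2), the functions $\Pi$ and $\Pi'$ contain the same factor $e^{(U(0)-U(R(u+v)))/2}$. In $\sqrt\Pi$ and $\sqrt{\Pi'}$, the factors coming from $\kappa$ and $\det g$ equal $\sqrt{\kappa(u)\kappa(v/r)}$ up to an error $\Lambda R^2$. The remaining factors, apart from a power of $r$, are geometric means of two values of $a_i$ or of $a_j$. They differ from $a_i$ by at most $CR|\nabla a_i|+\Lambda\nu_iR^2$, and similarly for $j$. Hence
$$\big|\sqrt\Pi-\sqrt{\Pi'}\big|\le CRF_{ij}^{1/2}+\Lambda\nu_jR^2.$$
Both functions are supported in $|u|,|v|\le1.1$. By Cauchy–Schwarz, the first two terms of (10) add up to at least
$$\begin{aligned}&\tfrac12\iint(\Pi+\Pi')H^2-C\iint\big(\sqrt\Pi-\sqrt{\Pi'}\big)^2\big(f(u)^2+f(v)^2\big)\\&\qquad\ge c\,w_{ii}w_{ij}E_{ij}-CF_{ij}|p|^2-\Lambda\nu_jR\,(|p|^2+B_i^2).\end{aligned}$$
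By (12), $|\Pi-\Pi_0|+|\Pi'-\Pi_0|\le CRG+\Lambda\nu_jR^2$. Thus
$$|X(f)-X(\ell)|\le(CRG+\Lambda\nu_jR^2)\big(R^{-1}|p|B_i+B_i^2\big).$$
Since $X(\ell)=Y(\ell)$ and $B_i\le20rB_i$, the claim follows.

*Case 2: $r\le1/20$.* We first record two estimates for arbitrary, possibly signed, kernels $k,k'$ supported in $|v|\le1.1$. Let $k^*(z)$ be the supremum of the absolute values of all derivatives of $k$ of order at most two, taken over $|y|\le3$ and $|v-z|\le2r$. It vanishes for $|z|>1.2$. Then
$$|Z(\varphi)|\le C\|k\|\,\|k'\|_r\,(B_i^2+r^2B_j^2),\tag{13}$$
$$|Y(\ell,\varphi)|\le CR^{-1}|p|\,\|k'\|_r\Big(\int k^*|\varphi|+\|k\|\,rB_j\Big).\tag{14}$$

To see this, note that by Taylor's theorem both $L'$ and its Lebesgue adjoint map a function $\Theta$ to one bounded at $y$ by $C\|k'\|_r\|\Theta\|_{C^2(B(y,2r))}$. The first order term is controlled by the odd part of $k'$. Also, the derivatives of $K\psi(y)=\int k(y,z-y)\psi(z)\,dz$ of order at most two are bounded by $C\int k^*|\psi|$ for $|y|\le2r$. Therefore
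$$|L'K\psi(0)|+|KL'\psi(0)|\le C\|k'\|_r\int k^*|\psi|.$$
We apply this to $\psi=\varphi^2$ and $\psi=\ell\varphi$. The other terms of $Z(\varphi)$ and $Z(\ell,\varphi)$ are integrals against $r^{-2}k'(0,v)\,dv$. They are estimated by Cauchy–Schwarz, using
$$|D|\le C\|k\|,\qquad|\ell(rv)|\le Cr|p|/R,\qquad|K\psi(rv)-K\psi(0)|\le Cr\int k^*|\psi|.$$
Finally, a change of variables gives
$$K\Gamma'(\ell,\varphi)(0)=\frac1{2rR}\iint\varphi(z)\,(p\cdot v)\big[k(0,z-rv)k'(z-rv,v)-k(0,z)k'(z,v)\big]dv\,dz,$$
and the bracket is bounded by $Cr\|k'\|k^*(z)$. This proves (13) and (14).

We return to our kernels and expand $Y(\ell,\varphi)$ bilinearly. The pair $(k_0,k_0')$ contributes zero by (10). The pairs $(a_i^2\kappa,k_1')$ and $(k_1,a_j^2\kappa)$ are estimated by (14), together with $\kappa^*\le C(\sqrt\kappa+r)$. For all remaining pairs, the product of the norms is at most $\Lambda\nu_jR^2$ by (12). We obtain
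$$|Y(\ell,\varphi)|\le CG|p|(\beta_i+rB_i+rB_j)+\Lambda\nu_jR\,|p|(B_i+rB_j).$$

To estimate $Y(\varphi)$, let $k^\flat(v)=(1-\Lambda R)\,w_{ij}\,\kappa((1+R)v)$. For suitable $\Lambda$, (2) shows that $0\le k^\flat(v)\le k'(y,v)$ for $|y|\le3$. By (12), $\|k'-k^\flat\|_r\le\Lambda\nu_jR$. Replacing $(k,k')$ by $(k_0,k^\flat)$ can only decrease the first term of (11), and the change in $Z(\varphi)$ is controlled by (13). Applying (10) to $(k_0,k^\flat)$, we get
$$Y(\varphi)\ge2r^{-2}\iint k_0(u)k^\flat(v)H(u,rv)^2\,du\,dv-\Lambda\nu_jR\,(B_i^2+r^2B_j^2).$$
As $d(0,y)=|y|$ in normal coordinates, $k_0\ge\frac12w_{ii}\kappa$. So the first term is at least $c\,w_{ii}w_{ij}E_{ij}$. The claim follows from $Y(f)=Y(\ell)+2Y(\ell,\varphi)+Y(\varphi)$. ∎

*Proof of Proposition 2.4.* We have $\sum_{i\le j}F_{ij}\le2F$. Lemmas 2.3(b) and 2.6 give
$$\sum_{i\le j}a_i^2a_j^2\Big(\beta_i^2+\frac{r_j^2}{r_i^2}(B_i^2+B_j^2)\Big)\le C\mathcal E,\qquad\sum_ir_iB_i^2\le Cr_*^{1/2}\mathcal E.$$
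We sum Lemma 2.7 according to (9). By Cauchy–Schwarz and (5),
$$\Gamma_2(f)(0)\ge\varrho|p|^2+c\,\mathcal E-CF|p|^2-C|p|\sqrt{F\mathcal E}-\Lambda r_*^{1/2}(|p|^2+\mathcal E).$$
Moreover, $\Gamma(\varphi)(0)\le\Lambda\sum_ir_i^2B_i^2\le\Lambda r_*\mathcal E$. Hence $\Gamma(f)(0)$ differs from $|p|^2$ by at most $\Lambda r_*^{1/2}(|p|^2+\mathcal E)$. Since $F\le\delta\eta$, we arrive at
$$\Gamma_2(f)(0)-\Big(\varrho-\frac\eta2\Big)\Gamma(f)(0)\ge\Big(\frac\eta2-C\delta\eta-\Lambda r_*^{1/2}\Big)|p|^2+\Big(\frac c2-\Lambda r_*^{1/2}\Big)\mathcal E.$$
This is non-negative if we first choose $\delta$ small and then $h$ large. ∎

### 2.5 Passage to a graph

*Proof of Theorem 2.2.* Fix $J$ as in Proposition 2.4. We take $h$ so large that $2r_*<\varepsilon(x)$ and that the factor $\Lambda r_*$ in (4) is at most $\varepsilon(x)/2$. The kernel $J$ is continuous, symmetric and positive on the diagonal.

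Choose a locally finite partition of $M$ into small Borel sets $M_x\ni x$ of positive measure. Let $\tilde J$ be equal to $\inf_{M_x\times M_y}J$ on $M_x\times M_y$, and set
$$m(x)=\mu(M_x),\qquad b(x,y)=m(x)m(y)\tilde J(x,y)\quad(x\ne y).$$
On functions which are constant on the cells, the operator with kernel $\tilde J$ is the Laplacian $L$ of this graph. If the partition is fine enough, cells with intersecting closures are adjacent, so the graph is connected. By (4) and the local uniform continuity of $J$, it is then an $\varepsilon$-discretization.

It remains to check the curvature at a vertex $x$. The constants $C'$ below may depend on $J$, and they are locally uniform in $x$. Let $Q$ and $\tilde Q$ be the forms $4\Gamma_2-4(\varrho-\eta)\Gamma$ at $x$ for $J$ and $\tilde J$, on functions vanishing at $x$. Put $B=B(x,r_*)$ and
$$\Pi(y,z)=J(x,y)J(y,z),\qquad\tilde\Pi(y,z)=\tilde J(x,y)\tilde J(y,z).$$
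Proposition 2.4 gives $Q(f)\ge\eta\int J(x,y)f(y)^2d\mu(y)$. By (1), it follows that $\iint\Pi(y,z)f(z)^2\le C'Q(f)$. The summand $J_{i_0}$ alone shows that $\int\Pi(y,z)\,d\mu(y)\ge1/C'$ for $z\in B$, because $r_*<1.2r_{i_0}$. Therefore
$$\|f\|^2:=\int_Bf^2d\mu\le C'Q(f).\tag{15}$$

Let $\sigma,\sigma'>0$. For a fine partition, $0\le J-\tilde J\le\sigma'$ and $0\le\Pi-\tilde\Pi\le\sigma'$ on the relevant compact set. Given a step function $f$, we define $\hat f=f$ on $B$, and define $\hat f(z)$ for $z\notin B$ as follows.

- If $\sup_y\Pi(y,z)\le\sigma$, put $\hat f(z)=0$.
- Otherwise, $\int\tilde\Pi(y,z)\,d\mu(y)\ge c_\sigma>0$ for small $\sigma'$, by uniform continuity. Let $\hat f(z)$ be the minimizer of $t\mapsto\int\tilde\Pi(y,z)(t-2f(y))^2d\mu(y)$. Then $\hat f(z)^2\le C'c_\sigma^{-1}\|f\|^2$.

Values outside $B$ enter (1) only through the variable $z$ in the first term. Comparing term by term, we find
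$$Q(\hat f)\le\tilde Q(f)+C'\big(\sigma+\sigma'+\sigma'c_\sigma^{-1}\big)\|f\|^2.$$
Choose first $\sigma$ and then $\sigma'$ small. By (15) for $\hat f$, the last term is at most $Q(\hat f)$, and so $\tilde Q(f)\ge0$.

All our requirements bound the diameters of the cells in a locally uniform way. They can therefore be met simultaneously. ∎

## 3 Heat equation

### 3.1 Transfer of stochastic completeness

We will use a direct consequence of Definition 2.1. If $u$ is smooth, $\psi$ is continuous and $\Delta_\mu u>\psi$ on $M$, then $Lu>\psi$ on every $\varepsilon$-discretization, provided the function $\varepsilon$ is small enough.

**Proposition 3.1.** *For sufficiently small $\varepsilon$, an $\varepsilon$-discretization of $M$ is stochastically complete if and only if $M$ is.*

*Proof.* We may assume that $M$ is not compact. If $M$ is stochastically incomplete, there is a bounded smooth $u>0$ with $\Delta_\mu u=2u$, cf. [5, Theorem 6.2]. Then $Lu>u$, and the graph is stochastically incomplete.

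Now let $M$ be stochastically complete, and exhaust it by smooth relatively compact domains $\Omega_k$. Let $v_k$ solve $v_k-\Delta_\mu v_k=1$ in $\Omega_k$ with zero boundary values. Then $0\le v_k\le1$, and $v_k\to1$ locally with all derivatives.

Choose a smooth convex function $\Phi_k$ which vanishes near $0$ and equals $t-1/k$ for $t\ge2/k$. Extend $u_k=1-\Phi_k(v_k)$ by $1$ outside $\Omega_k$. This function is smooth and non-negative, satisfies $\Delta_\mu u_k\le u_k$, and tends to zero locally with all derivatives. Summing over a subsequence, we obtain a smooth proper function $u=1+\sum u_k$ with $\Delta_\mu u<u$. Hence $Lu<u$ for small $\varepsilon$.

We finish with the barrier argument of [4, 15]. Let $w$ be a bounded solution of $\partial_tw=Lw$ with zero initial values. The maximum principle on finite sets gives $|w|\le\sigma e^tu$ for every $\sigma>0$. Thus $w=0$. ∎

### 3.2 Non-uniqueness of bounded solutions

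**Theorem 3.2.** *There is a locally finite graph of finite measure which satisfies $CD(\frac14,\infty)$ and has the following properties:*

(a) *It is stochastically incomplete, so bounded solutions of the heat equation are not unique.*

(b) *The Laplacian on finitely supported functions is not essentially self-adjoint in $\ell^2(V,m)$.*

(c) *It carries a non-constant bounded harmonic function.*

*Proof.* Let $M=(0,\pi)$ and $d\mu=\sqrt{\sin x}\,dx$. Then $\varrho=1/(2\sin^2x)$. For $\eta=\varrho/2$ the metric $\eta\,dx^2$ is complete. Theorem 2.2 gives arbitrarily fine discretizations with curvature at least $1/(4\sin^2x)\ge1/4$, and $m(V)=\mu(M)<\infty$.

Let $\psi(x)=c_0\int_0^x(\sin t)^{-1/2}dt$, with $c_0$ chosen so that $\psi(\pi)=1$. Then
$$\Delta_\mu\psi=0,\qquad\Delta_\mu\psi^2=2c_0^2/\sin x>c_0^2\psi^2.$$
For a fine discretization $L\psi^2>c_0^2\psi^2$, which proves (a).

By (a), there is a bounded $u\ne0$ with $Lu=u$. It lies in $\ell^2(V,m)$, because the measure is finite. So $-1$ is an eigenvalue of the adjoint of the positive operator $-L$, which proves (b).

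For (c), put $\psi_\pm=\psi\pm(1-\psi^2)/4$. For a fine discretization $L\psi_->0>L\psi_+$. Solve the Dirichlet problem with exterior values $\psi$ on an exhausting sequence of finite sets. By the maximum principle the solutions lie between $\psi_-$ and $\psi_+$, so a subsequence converges to a bounded harmonic function. The limit is not constant, since $\psi_+\to1/4$ at $0$ and $\psi_-\to1$ at $\pi$. ∎

Part (b) contrasts with the physical Laplacian, which is always essentially self-adjoint [15, 16]. Part (c) shows that Hua's Liouville theorem for $CD(0,\infty)$ [7] does not extend to all locally finite weighted graphs.

Theorem 2.2 gives no control of the valence or of the dimension parameter. The following construction, which is independent of Section 2, shows that bounds on both do not restore uniqueness.

**Theorem 3.3.** *Let $V=\mathbb Z$ and*
$$m(x)=(\theta/2)^x,\qquad b(x,x+1)=8\theta^x,\qquad b(x,x+2)=\theta^x,$$
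*with no other edges. If $\theta>1$ is close enough to $1$, this graph satisfies $CD(0,N)$ for some $N<\infty$ and is stochastically incomplete.*

*Proof.* The rates of the jumps from $x$ by $-2,-1,1,2$ are $2^x$ times $\theta^{-2},\,8\theta^{-1},\,8,\,1$. For $\theta>1$, the successive positions $X_k$ of the process form a random walk with positive drift. Hence $\sum_k2^{-X_k}<\infty$ almost surely. Up to a constant factor, this sum is the expected lifetime conditional on the positions. So the graph is stochastically incomplete.

A translation multiplies $L$ by a constant, so it suffices to check $CD(0,N)$ at $0$. Let first $\theta=1$ and $f(0)=0$. In (1) we minimize over $f(\pm3)$ and $f(\pm4)$. The terms with $z=\pm4$ disappear, and those with $z=\pm3$ become
$$\tfrac{128}3\big(f(2)-f(1)\big)^2+\tfrac{16}3\big(f(-2)-f(-1)\big)^2.$$
With $D(y)=18\cdot2^y$, the minimum of $24\,\Gamma_2(f)(0)$ is the quadratic form in $\big(f(-2),f(-1),f(1),f(2)\big)$ with matrix
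$$\begin{pmatrix}155&-344&96&12\\-344&1244&528&96\\96&528&5176&-2080\\12&96&-2080&1360\end{pmatrix}.$$
Its leading principal minors are
$$155,\qquad74\,484,\qquad295\,979\,616,\qquad6\,968\,798\,208.$$
Therefore $\Gamma_2(f)(0)$ is positive definite in the eight variables $f(\pm1),\dots,f(\pm4)$. This remains true for $\theta$ near $1$. A positive definite form dominates $(Lf(0))^2/N$ for large $N$. ∎

In both theorems $\inf m=0$. The second question of Hua and Münch has a negative answer even for the counting measure, as a weighted variant of the antitree in [15] shows.

**Example 3.4.** Let $V$ be the disjoint union of sets $S_k$, $k\ge0$, with $|S_k|=2^k$, and let $m=1$. Join every vertex of $S_k$ to every vertex of $S_{k+1}$ with weight $2^{-k}c_k$, where $c_k=(k+2)\log^2(k+2)$.

From $S_k$ the process moves outward at rate $2c_k$ and, for $k\ge1$, inward at rate $c_{k-1}$. It visits each sphere at most three times on average. Since $\sum1/c_k<\infty$, the graph is stochastically incomplete.

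Give the edges between $S_k$ and $S_{k+1}$ the length $(3c_{k+1})^{-1/2}$. The resulting path metric $d$ is intrinsic, that is, $\sum_yb(x,y)d(x,y)^2\le m(x)$. Its balls are finite, and $S_k$ lies at a distance $R$ of order $\sqrt k/\log k$ from the root.

Let $x\in S_k$, $k\ge2$, and $f(x)=0$. Denote by $X_\pm$ and $\sigma_\pm^2$ the mean and the variance of $f$ on $S_{k\pm1}$. Minimizing the first sum in (1) over the values $f(z)$ bounds $4\Gamma_2(f)(x)$ below by a quadratic form in $X_\pm,\sigma_\pm$. Its coefficients are smooth functions of $c_{k-2},\dots,c_{k+1}$, homogeneous of degree two. If these four numbers are all replaced by $c_k$, the form becomes
$$c_k^2\big[4(X_--X_+)^2-6X_-^2-12X_+^2+2(X_-+2X_+)^2+6\sigma_-^2+12\sigma_+^2\big]=c_k^2\big(6\sigma_-^2+12\sigma_+^2\big)\ge0.$$
The replacement changes the coefficients by $O(c_k\log^2k)$, while $\Gamma(f)(x)$ is comparable to $c_k\sum_\pm(X_\pm^2+\sigma_\pm^2)$. Hence the curvature is at least $-C\log^2(2+R)$.

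We do not determine whether the completeness of $\eta g$ is necessary in Theorem 2.2, or whether that theorem has a version with a finite dimension parameter.
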